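\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\ts}{\mathsf s}
\newcommand{\tv}{\mathsf v}

\begin{document}
\title{The maximal depth of a particle filter genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 65C35 (Primary), 60K35, 92D25 (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Particle filter, Wright--Fisher model, most recent common ancestor, path storage, size-biasing, flows and cuts.}}

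\begin{abstract}
\noindent
A particle filter with multinomial resampling is a Wright--Fisher population of size $N$ with mutation and selection. The memory needed to store its paths is governed by the depth of its genealogy. We prove that the expected depth is bounded by a universal polynomial in $N$, for arbitrary state spaces, transition kernels and positive weights. We also construct a four-state model, with weights arbitrarily close to one, in which the depth reaches $N^{2-o(1)}$. This disproves the conjecture of Jacob, Murray and Rubenthaler that constant weights are the worst case. It also shows that their bound of order $N\log N$ fails under the assumption for which it was stated.
\end{abstract}

\section{Introduction}

The bootstrap particle filter \cite{GSS,DM} evolves a population of $N$ particles. In each generation, every new particle chooses a parent with probability proportional to a weight, and then moves according to a Markov kernel. In population genetics the same process is the haploid Wright--Fisher model, in which the weights are fitnesses and the moves are mutations. The ancestral lines of the current particles form a tree, which many algorithms have to keep in memory.

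The size of this tree is measured by its number of nodes and by its \emph{depth}, the number of generations back to the most recent common ancestor. For constant weights the expected depth is of order $N$ \cite{Kingman,DMPR}. Jacob, Murray and Rubenthaler \cite{JMR} considered weights whose ratios are at most $1/\varepsilon$. They stated that the expected depth is at most $(1+8/\varepsilon)N\log N$, and that the expected number of nodes exceeds the time horizon by $O(N\log N)$. They further conjectured that the dependence on $\varepsilon$ can be removed, because constant weights should maximize both quantities \cite[Section 3.1]{JMR}.

Later work has concentrated on models which forget their past quickly. Under strong mixing assumptions, the genealogy of a fixed number of particles converges to Kingman's coalescent after a time change; see \cite{KJJS1} and its correction \cite{KJJS2}. Without mixing, the difficulty is that weights are inherited, so that the choices of parents in different generations are dependent. Apart from \cite{JMR}, the only bound we know in this generality is the trivial one, $2^N\lceil\log_2N\rceil$.

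Here we show that the worst case is polynomial in $N$, but far from the neutral case. Theorem~\ref{T1} bounds the expected depth by $CN^{23}$, with a constant that is the same for all models. Thus a bound that does not depend on $\varepsilon$ exists, and the weights need not be bounded at all. Theorem~\ref{T2} gives, for every $\varepsilon<1$, a model whose depth reaches $N^2$ up to logarithmic factors. So the conjecture is false, and so are the two bounds of order $N\log N$. Our exponents do not match, and we leave two questions open: a) What is the optimal exponent? b) Is it the same for bounded and for unbounded weights?

Our starting point is an idea of Pfaffelhuber, Wakolbinger and Weisshaupt \cite{PWW}. They control an evolving genealogy by following its oldest families forward in time. Their key lemma says that, in the neutral Moran model, one of $f$ such families is lost at the exact rate $\binom f2$, while the family sizes stay uniformly distributed. In its dual form, it says that the expected product of $f$ family sizes decays at this rate. The product formula remains exact under selection if the family sizes are multiplied by the filter's estimate of the normalizing constant (Lemma~\ref{L:prod}). For $f=2$ this is known from work on the variance of particle filters \cite{CDG,LW}. We need $f=3$ as well: two families are used to change the measure, and the formula then shows that the third one is lost.

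The changes of measure are size-biasings as in \cite{LPP}, and correspond to particle filters with one or two distinguished paths \cite{ADH,ALV}. The duality of flows and cuts is familiar from probability on trees \cite{Lyons}. The new part of the upper bound is the induction in Section~\ref{S:T1}, which selects a size-biasing whose density is only polynomially large.

Section~\ref{S:res} contains the model and the results. Section~\ref{S:aux} collects auxiliary facts on families, flows and cuts. The two theorems are proved in Sections~\ref{S:T1} and~\ref{S:T2}.

\section{Bounds on the depth}\label{S:res}

A \emph{model} consists of a measurable space $E$ of types, an initial distribution on $E$, and, for $t=0,1,\dots$, a measurable weight function $g_t:E\to(0,\infty)$ and a Markov kernel $P_t$ on $E$. Generation $0$ consists of $N$ individuals with independent types drawn from the initial distribution. Given the past, the $N$ individuals of generation $t+1$ are formed independently. Each chooses a parent in generation $t$, an individual of type $x$ being chosen with probability proportional to $g_t(x)$. It then draws its own type from $P_t(x,\cdot)$.

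The depth $d_t$ is the smallest $n$ such that generation $t$ has only one ancestor in generation $t-n$. We put $d_t=t$ if there is no such $n$. Let $n_t$ be the number of individuals in generations $0,\dots,t$ that are ancestral to generation $t$, this generation included. Then
\begin{equation}\label{eq:nodes}
 t+1+d_t\le n_t\le t+1+N(d_t+1).
\end{equation}

\subsection{An upper bound for all models}

\begin{theorem}\label{T1}
There is a universal constant $C$ such that, for every model, every $N\ge1$ and every $t\ge0$,
\[
 \E[d_t]\le CN^{23}\qquad\text{and}\qquad \E[n_t]\le t+CN^{24}.
\]
\end{theorem}

Since types may record their own history, the theorem also covers general proposal kernels and path-dependent weights. We have not tried to optimize the exponent.

\begin{remark}[Frequency-dependent weights]\label{R:triv}
Divide the surviving families into two groups of nearly equal number. With probability at least $2^{-N}$, all children choose their parents in the group with the larger total weight. Repeating this gives $\E[d_t]\le2^N\lceil\log_2N\rceil$. An exponential bound is the best possible if weights may depend on the rest of the population, since two families can then be given equal total weight in every generation. Theorem~\ref{T1} uses the fact that an individual's weight depends only on its own type.
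\end{remark}

\begin{remark}[Idea of the proof of Theorem \ref{T1}]
Divide the population into two sides $A$ and $B$. If the law is biased by the mass of $A$, the product formula shows that $B$ dies out within $O(N\log N)$ generations. This alone gives no bound. The expected mass may come from types that are so rare that the population never finds them, and then the biased law describes an event of negligible probability.

We therefore remove rare lines of descent by a cut, and bias by a flow through the remaining lines. Now $B$ might survive along the removed lines. The population can find these only when its total mass is unusually small. We prevent this by a second bias within $A$, which we call an anchor. The anchors are constructed by induction over time.
\end{remark}

\subsection{A lower bound for nearly constant weights}

\begin{theorem}\label{T2}
For every $\rho>1$ there is a model with four types and $1\le g_t\le\rho$ for all $t$, and there are times $t_N$, such that the system with $N$ individuals satisfies
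\[
 \PP\Big[d_{t_N}\ge \frac{N^2}{(\log N)^{72}}\Big]\xrightarrow{N\to\infty}1 .
\]
The model does not depend on $N$.
\end{theorem}

\begin{remark}[Connection to path storage]
Theorems 1 and 2 of \cite{JMR} concern a hidden Markov model with a fixed sequence of observations and a likelihood in $[\sqrt\varepsilon,1/\sqrt\varepsilon]$. To put Theorem~\ref{T2} in this form, take $\rho<2$ and include the time in the type, so that there is a single kernel and a single weight function $g$. Let the observations take values in $\{0,1\}$, with densities $2-g$ and $g$ relative to the uniform distribution, and let all of them equal $1$. The assumption of \cite{JMR} then holds with $\sqrt\varepsilon=2-\rho$. By Theorem~\ref{T2} and \eqref{eq:nodes}, neither $\sup_t\E[d_t]$ nor $\sup_t\E[n_t-t]$ is $O(N^{2-c})$ for any $c>0$.

The argument in \cite[Section 3.2]{JMR} replaces each parent map by a map with a larger image, and then uses the same inequality for compositions of these maps. The first property does not imply the second. Our example is asymptotic and specially designed, and it does not conflict with the numerical experiments in \cite{JMR}.
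\end{remark}

\begin{remark}[Connection to population genetics]
Haploid selection is commonly expected to shorten genealogies \cite{DGP}. For pair distances in large Moran populations with two types this was shown in \cite{Gri}. Theorem~\ref{T1} is a weak form of this principle which holds for all type spaces, all strengths of selection and all deterministic environments. Theorem~\ref{T2} shows that, in this generality, its exponent cannot be lowered below~$2$.
\end{remark}

\section{Auxiliary results on families, flows and cuts}\label{S:aux}

In this section and the next, $N\ge3$, and every individual of generation $0$ belongs to one of two \emph{sides}, $A$ or $B$. The pairs of type and side are independent and identically distributed, with an arbitrary law. Each of these individuals also tosses an independent fair coin, which divides $A$ into $A_1,A_2$ and $B$ into $B_1,B_2$. Sides and coins are inherited and do not affect the dynamics. We write $\F_j$ for the $\sigma$-field generated by generations $0,\dots,j$.

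\subsection{Products of family masses}

The \emph{line} of an individual in generation $j$ records its side, its coin and the types $x_0,\dots,x_j$ along its ancestry. A \emph{function on generation $j$} is a nonnegative measurable function of such a line. For a function $\varphi$ on generation $j+1$, define a function on generation $j$ by
\[
 K_j\varphi(x)=g_j(x_j)\int\varphi(x,y)\,P_j(x_j,dy).
\]
Let $\mu$ be the law of a line in generation $0$. For $\varphi$ on generation $j$, put $\gamma_j(\varphi)=\mu(K_0\cdots K_{j-1}\varphi)$.

Let $X_j^1,\dots,X_j^N$ be the lines of generation $j$, and define
\[
 W_0=1,\qquad \langle\varphi\rangle_j=\frac{W_j}N\sum_{i=1}^N\varphi(X_j^i),\qquad W_{j+1}=\langle g_j\rangle_j .
\]
We call $W_j$ the \emph{mass} of generation $j$. Each individual carries the mass $W_j/N$, and $W_{j+1}$ is $\F_j$-measurable. Put
\[
 \lambda_f=\prod_{i=0}^{f-1}\Big(1-\frac iN\Big),\qquad \lambda=\lambda_2=1-\frac1N .
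\]

\begin{lemma}[Product formula]\label{L:prod}
Let $\varphi^1,\dots,\varphi^f$ be functions on generation $j+1$ with disjoint supports, where $f\le N$. Then
\[
 \E\Big[\prod_{i=1}^f\langle\varphi^i\rangle_{j+1}\,\Big|\,\F_j\Big]=\lambda_f\prod_{i=1}^f\langle K_j\varphi^i\rangle_j .
\]
For such functions on generation $0$, the expectation of the product is $\lambda_f\prod_i\mu(\varphi^i)$.
\end{lemma}

\begin{proof}
Given $\F_j$, the lines of generation $j+1$ are independent, and the mean of $\varphi$ for each of them is $\langle K_j\varphi\rangle_j/W_{j+1}$. Expand the product of the $f$ sums. Terms that use an individual twice vanish, and there are $N^f\lambda_f$ other terms. Generation $0$ is treated in the same way.
\end{proof}

If the $\varphi^i$ are supported in different sets among $A_1,A_2,B$, then so are the $K_j\varphi^i$, and the formula can be iterated.

\subsection{Flows and cuts}

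A \emph{flow} with horizon $t$ is a sequence $h=(h_0,\dots,h_t)$ of functions on the respective generations such that $h_j=K_jh_{j+1}$ for $j<t$. Its \emph{value} is $|h|=\mu(h_0)$, which will always be finite. By Lemma~\ref{L:prod} with $f=1$,
\[
 Y_j^h=\langle h_j\rangle_j,\qquad j\le t,
\]
is a martingale with mean $|h|$.

The \emph{restriction} of $h$ to a set $S$ of lines is the flow with last term $h_t1_S$. It is bounded by $h$. If $S$ is determined by generation $s$, then its $j$th term is $h_j1_S$ for $j\ge s$. Values add over disjoint sets. If $h$ does not depend on the coin, restriction to one outcome of the coin halves its value.

Let $c=(c_0,\dots,c_t)$ be positive numbers. We say that $h$ \emph{respects} $c$ if $h_j\le1/c_j$ for all $j$. In that case
\begin{equation}\label{eq:WY}
 W_j\ge c_jY_j^h,\qquad j\le t .
\end{equation}

A \emph{cut} with horizon $t$ is a stopping time $\sigma\le t$ of the line. An individual of generation $j$ \emph{hits} the cut if its line has $\sigma=j$. If no individual of $B$ hits the cut, then generation $t$ contains no individual of $B$.

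\begin{lemma}[Flows and cuts of equal value]\label{L:cut}
For every $c=(c_0,\dots,c_t)$ there are a flow $h$ respecting $c$ and a cut $\sigma$, neither depending on the coin, such that for $S=A$ and $S=B$,
\begin{equation}\label{eq:dual}
 \mu(h_01_S)=\sum_{j=0}^t\frac{\gamma_j(1_S1_{\{\sigma=j\}})}{c_j}.
\end{equation}
The value $V(c)=|h|$ is nonincreasing in each $c_j$. For $t\ge1$ it is continuous in $c_t$, tends to $0$ as $c_t\to\infty$, and tends to $V(c_0,\dots,c_{t-1})$ as $c_t\to0$.
\end{lemma}

\begin{proof}
Put $u_t=1/c_t$ and $u_j=\min(1/c_j,K_ju_{j+1})$ for $j<t$. These functions are positive and bounded. Define
\[
 h_0=u_0,\qquad h_{j+1}=\frac{h_j}{K_ju_{j+1}}\,u_{j+1}.
\]
Then $K_jh_{j+1}=h_j$, and by induction $h_j\le u_j\le1/c_j$.

Let $\sigma$ be the first $j$ with $u_j=1/c_j$. On $\{\sigma>j\}$ we have $u_j=K_ju_{j+1}$. Hence, for $j<t$,
\[
 \gamma_j(u_j1_S1_{\{\sigma\ge j\}})=\gamma_j(1_S1_{\{\sigma=j\}})/c_j+\gamma_{j+1}(u_{j+1}1_S1_{\{\sigma\ge j+1\}}),
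\]
and summation gives \eqref{eq:dual}. Monotonicity is clear from the recursion. The remaining assertions follow from $u_{t-1}=\min(1/c_{t-1},g_{t-1}/c_t)$ by bounded convergence in each step of the recursion.
\end{proof}

\subsection{Laws biased towards one side}

We say that a law $\Q$ on $\F_t$ is \emph{biased towards $A$, with horizon $t$}, if its density on $\F_j$, $j\le t$, has one of the following forms. All values are assumed positive.
\begin{itemize}
\item[(I)] $D_j=Y_j^h/|h|$, where $h$ is a flow in $A$ with horizon $t$.
\item[(II)] $D_j=\lambda^{-(j\wedge s)-1}\,Y^k_{j\wedge s}\,Y_j^h/(|k|\,|h|)$, where $k$ is a flow in $A_1$ with horizon $s\le t$ and $h$ is a flow in $A_2$ with horizon $t$.
\end{itemize}
By Lemma~\ref{L:prod}, $D$ is a martingale with mean one in both cases.

\begin{lemma}[The other side under a biased law]\label{L:bias}
Let $\Q$ be biased towards $A$, with horizon $t$.
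\begin{enumerate}
\item If $j\le t$ and $\varphi$ is a function on generation $j$ supported in $B$, then $\E_\Q\langle\varphi\rangle_j\le\lambda^j\gamma_j(\varphi)$.
\item Let $\sigma$ be a cut with horizon at most $t$, and let $w_j\in(0,\infty]$. The $\Q$-probability that an individual of $B$ hits $\sigma$ in some generation $j$ with $W_j\ge w_j$ is at most
\[
 N\sum_j\lambda^j\,\gamma_j(1_B1_{\{\sigma=j\}})/w_j .
\]
\item Let $\epsilon>0$. In case {\rm(I)}, $\Q[\min_{j\le t}Y_j^h\le\epsilon|h|]\le\epsilon$. In case {\rm(II)},
\[
 \Q\big[\min_{j\le s}Y_j^k\le\epsilon|k|\big]\le\lambda^{-s-1}\epsilon,\qquad
 \Q\big[\min_{s\le j\le t}Y_j^h\le\epsilon Y_s^h\big]\le\epsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. In case (I), Lemma~\ref{L:prod} with $f=2$ gives $\E[D_j\langle\varphi\rangle_j]=\lambda^{j+1}\gamma_j(\varphi)$. In case (II), we use it with $f=2$ for the generations after $s$ and with $f=3$ for the others. This gives
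\[
 \E[D_j\langle\varphi\rangle_j]=(\lambda_3/\lambda)^{(j\wedge s)+1}\lambda^{j-(j\wedge s)}\gamma_j(\varphi),
\]
and $\lambda_3/\lambda=1-2/N\le\lambda$.

2. Such an individual makes $\langle1_B1_{\{\sigma=j\}}\rangle_j\ge w_j/N$. Apply assertion 1 and Markov's inequality.

3. In each case let $\tau$ be the first time at which the inequality inside the probability holds. The probability equals $\E[D_\tau;\tau<\infty]$. On $\{\tau<\infty\}$, the variable $D_\tau$ is at most $\epsilon$, $\lambda^{-s-1}\epsilon Y_\tau^h/|h|$ and $\epsilon D_s$, respectively. Optional stopping gives the three bounds.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}

Put
\[
 M=N(\log N)^2,\qquad T=\lceil N\log(N\log N)\rceil .
\]
As $N\to\infty$,
\begin{equation}\label{eq:par}
 N=o(M),\qquad T=o(M),\qquad \lambda^{-T-1}=o(M),\qquad N\lambda^T=o(1).
\end{equation}
All terms $o(1)$ in this section are uniform over models.

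\begin{proposition}[Loss of one side]\label{P:two}
There is a universal $N_0$ such that, for $N\ge N_0$ and every model, generation $T$ consists of a single side with probability at least $M^{-21}/10$.
\end{proposition}

We first deduce Theorem~\ref{T1}. Follow the $N$ families founded by the individuals of a fixed generation. When $q\ge2$ families are left, divide them into sides with $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$ families. Given the past, the types and sides in the next generation are independent and identically distributed, so the proposition applies. After $T+1$ generations, at most $\lceil q/2\rceil$ families are left with conditional probability at least $M^{-21}/10$.

The time until one family is left is therefore stochastically bounded by $T+1$ times a sum of $\lceil\log_2N\rceil$ independent geometric variables with this success probability. The bound does not depend on the founding generation. For $n<t$, the event $\{d_t>n\}$ says that two families founded in generation $t-n$ are still present in generation $t$. Summing over $n$ gives
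\[
 \E[d_t]\le10M^{21}(T+1)\lceil\log_2N\rceil=O(M^{22})=O(N^{23}).
\]
For $N<N_0$ we use Remark~\ref{R:triv}. The bound for $n_t$ follows from \eqref{eq:nodes}.

We prove Proposition~\ref{P:two} in five steps. Let $N$ be large, and suppose for a contradiction that
\begin{equation}\label{eq:hyp}
 \PP[\text{generation $T$ consists of a single side}]<M^{-21}/10 .
\end{equation}
Everything below also holds with $A$ and $B$ interchanged.

\begin{step}[Choice of a scale for the mass]\label{St1}
Put $\alpha=M^{-5}$ and $\theta=M^{-9}$. We choose positive numbers $\zeta_0=1,\zeta_1,\dots,\zeta_T$ such that
\[
 V(\theta\zeta_0,\dots,\theta\zeta_{t-1},\zeta_t)=v_t:=\frac{t+2}{2t+2}.
\]
This holds for $t=0$. If it holds for $t-1$, monotonicity gives $V(\theta\zeta_0,\dots,\theta\zeta_{t-1})\ge v_{t-1}>v_t$. By Lemma~\ref{L:cut} and the intermediate value theorem, a suitable $\zeta_t$ exists.

Let $h^t$ and $\sigma^t$ be the corresponding flow and cut. Then $|h^t|>1/2$, the flow $h^t$ respects $(\theta\zeta_0,\dots,\theta\zeta_{t-1},\zeta_t)$, and
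\begin{equation}\label{eq:cost}
 \sum_{j<t}\frac{\gamma_j(1_{\{\sigma^t=j\}})}{\theta\zeta_j}+\frac{\gamma_t(1_{\{\sigma^t=t\}})}{\zeta_t}\le1 .
\end{equation}

An \emph{anchor at time $t$} is a flow with horizon $t$ that does not depend on the coin and respects the stricter bounds given by
\[
 c^t=(\alpha\zeta_0,\dots,\alpha\zeta_{t-1},\zeta_t).
\]
\end{step}

\begin{step}[Return to the original law]\label{St2}
Let $\Q$ be biased towards $A$, with horizon $t\le T$. Assume that its density satisfies, for all $j\le t$,
\begin{equation}\label{eq:dens}
 D_j\le M^{21}\quad\text{on the event }\{W_i<M^2\zeta_i\text{ for all }i\le j\}.
\end{equation}
Define
\[
 G_t=\{W_j\ge M^2\theta\zeta_j\text{ for all }j<t\}\cap\{\text{generation $t$ contains no individual of }B\}.
\]
We claim that
\begin{equation}\label{eq:G}
 \Q[G_t]<1/2 .
\end{equation}

Suppose that $\Q[G_t]\ge1/2$. Let $G'$ be the event that, for some $1\le n\le t$, one of the following happens:
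\begin{itemize}
\item[(i)] an individual of $B$ hits $\sigma^n$ in a generation $j<n$ with $W_j\ge M^2\theta\zeta_j$;
\item[(ii)] $\langle g_{n-1}1_B1_{\{\sigma^n>n-1\}}\rangle_{n-1}\ge M^2\zeta_n/N$.
\end{itemize}
For fixed $n$, event (i) has $\Q$-probability at most $N/M^2$, by Lemma~\ref{L:bias}.2 and \eqref{eq:cost}. By Lemma~\ref{L:bias}.1, the variable in (ii) has $\Q$-mean at most $\gamma_n(1_{\{\sigma^n=n\}})\le\zeta_n$. So (ii) also has probability at most $N/M^2$. Hence $\Q[G']\le2TN/M^2=o(1)$.

Let $\tau$ be the first $n\le t$ with $W_n\ge M^2\zeta_n$, and $\tau=\infty$ if there is none. Then $\tau\ge1$ and $\{\tau=n\}\in\F_{n-1}$. Consider the disjoint events
\begin{align*}
 H_n&=\{\tau=n,\ \langle g_{n-1}1_B\rangle_{n-1}<W_n/N\}\in\F_{n-1},\qquad 1\le n\le t,\\
 H_\infty&=\{\tau=\infty\}\cap G_t\in\F_t .
\end{align*}
They cover $G_t\setminus G'$. Indeed, on this event with $\tau=n$, no individual of $B$ has hit $\sigma^n$ before generation $n$. The variable in (ii) then equals $\langle g_{n-1}1_B\rangle_{n-1}$, and it is smaller than $M^2\zeta_n/N\le W_n/N$.

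By \eqref{eq:dens}, we have $D_{n-1}\le M^{21}$ on $H_n$ and $D_t\le M^{21}$ on $H_\infty$. So the union of these events has $\PP$-probability at least $(1/2-o(1))M^{-21}$. On $H_n$, side $B$ holds less than a fraction $1/N$ of the total weight of generation $n-1$. Under $\PP$ it then has no children with conditional probability at least $(1-1/N)^N\ge1/4$. Thus $B$ is lost by generation $t$ with probability at least $(1/8-o(1))M^{-21}$. This contradicts \eqref{eq:hyp} and proves \eqref{eq:G}.
\end{step}

\begin{step}[An anchor in one side yields an anchor in the other]\label{St3}
Let $t\le T$, and suppose that $A$ carries an anchor $h$ at time $t$ with $|h|\ge1/8$. We show that $B$ carries an anchor at time $t$ with value at least $1/M$.

Let $\Q$ be the law of type (I) defined by $h$. By \eqref{eq:WY}, on the event in \eqref{eq:dens} we have $D_j\le8M^2/\alpha=8M^7$, so \eqref{eq:dens} holds. Lemma~\ref{L:bias}.3 and \eqref{eq:WY} give
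\begin{equation}\label{eq:anch}
 \Q\big[W_j\ge c^t_j/32\text{ for all }j\le t\big]\ge3/4 .
\end{equation}
Since $\alpha/32\ge M^2\theta$, this event implies the first condition in $G_t$.

Apply Lemma~\ref{L:cut} with $c=c^t$, and restrict the resulting flow to $B$. This is an anchor. If its value were less than $1/M$, then by \eqref{eq:dual} and Lemma~\ref{L:bias}.2, the $\Q$-probability that the event in \eqref{eq:anch} occurs and $B$ hits the corresponding cut would be at most $32N/M=o(1)$. We would get $\Q[G_t]\ge3/4-o(1)$, contrary to \eqref{eq:G}.
\end{step}

\begin{step}[Existence of anchors]\label{St4}
We show by induction that, for every $t\le T$, one of the sides carries an anchor at time $t$ with value at least $1/8$. For $t=0$, restrict $h^0=1$ to the side of larger probability.

Let $t\ge1$, and assume the assertion for all $s<t$. By Step~\ref{St3}, \emph{both} sides carry anchors of value at least $1/M$ at every time $s<t$. For a line, let
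\[
 \beta=\min\{s<t:\ h^t_s>1/(\alpha\zeta_s)\},\qquad\min\emptyset=\infty .
\]
The restriction of $h^t$ to $\{\beta=\infty\}$ is an anchor at time $t$, because for $j<t$ its $j$th term is at most $h_j^t1_{\{\beta>j\}}$. If its value is at least $1/4$, we restrict it to one of the sides and are done.

Otherwise, since $|h^t|>1/2$, there are a time $s<t$ and a side, say $A$, such that the restriction of $h^t$ to $A\cap\{\beta=s\}$ has value at least $1/(8T)$. We show that this is impossible. Let $h$ be the restriction of $h^t$ to $A_2\cap\{\beta=s\}$. Take an anchor at time $s$ in the \emph{same} side $A$, of value at least $1/M$, and let $k$ be its restriction to $A_1$. Then
\[
 |h|\ge\frac1{16T},\qquad|k|\ge\frac1{2M}.
\]
Let $\Q$ be the law of type (II) defined by $k$ and $h$. On the event in \eqref{eq:dens}, we obtain from \eqref{eq:WY} and \eqref{eq:par} that
\[
 D_j\le\lambda^{-T-1}\cdot\frac{M^2}\alpha\cdot\frac{M^2}\theta\cdot32\,TM=o(M^{21}).
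\]
So Step~\ref{St2} applies to $\Q$.

By Lemma~\ref{L:bias}.3 and \eqref{eq:par}, with $\Q$-probability $1-o(1)$,
\begin{equation}\label{eq:two}
 \min_{j\le s}Y_j^k\ge M^{-2}\qquad\text{and}\qquad\min_{s\le j\le t}Y_j^h\ge\frac NM\,Y_s^h .
\end{equation}
Moreover, $Y_s^h>0$ almost surely under $\Q$. So some individual in generation $s$ has $h_s>0$, and by the definition of $\beta$ it has $h_s>1/(\alpha\zeta_s)$. As $k_s\le1/\zeta_s$, it follows on the event \eqref{eq:two} that
\[
 Y_s^h\ge\frac{W_s}{N\alpha\zeta_s}\ge\frac{Y_s^k}{N\alpha}\ge\frac{M^3}N .
\]
Consequently $Y_j^h\ge M^2$ for $s\le j\le t$.

We now use \eqref{eq:WY} for $k$ up to time $s$, and for $h$ from time $s$ on. Since $\alpha M^{-2}=M^2\theta$, we find on the event \eqref{eq:two} that
\[
 W_j\ge M^2\theta\zeta_j\quad(j<t),\qquad W_t\ge M^2\zeta_t .
\]
By Lemma~\ref{L:bias}.2 and \eqref{eq:cost}, the $\Q$-probability that these bounds hold and $B$ hits $\sigma^t$ is at most $N/M^2$. Hence $\Q[G_t]=1-o(1)$, contrary to \eqref{eq:G}. This completes the induction.
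\end{step}

\begin{step}[The contradiction at time $T$]
By Step~\ref{St4}, one side, say $A$, carries an anchor at time $T$ with value at least $1/8$. Let $\Q$ be the associated law of type (I). As in Step~\ref{St3}, it satisfies \eqref{eq:dens} and \eqref{eq:anch}. By Lemma~\ref{L:bias}.2 and \eqref{eq:cost}, the $\Q$-probability that the event in \eqref{eq:anch} occurs and $B$ hits $\sigma^T$ is at most
\[
 32N\big(\theta/\alpha+\lambda^T\big)=o(1).
\]
So $\Q[G_T]\ge3/4-o(1)$, which contradicts \eqref{eq:G}. Therefore \eqref{eq:hyp} is false. This proves Proposition~\ref{P:two} and Theorem~\ref{T1}.\qed
\end{step}

\section{Proof of Theorem \ref{T2}}\label{S:T2}

The types are $\ta,\tb,\ts,\tv$. Types $\ta$ and $\tb$ mark two families that we keep in balance. Type $\ts$ is a signal, which is more likely to appear when $\ta$ is frequent. Type $\tv$ is a rare type, which is later multiplied and turned into a bonus for $\ta$. If the signal appears, it briefly takes up almost the whole population, so that no $\tv$ is born and the bonus is lost. In this way the finite population produces a negative feedback, although the weights do not depend on the frequencies.

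\subsection{The construction}

Put $r=\sqrt\rho$. Let $\kappa\in(0,1)$ be the survival probability of a Galton--Watson process with one ancestor and Poisson$(r)$ offspring, and let $\nu=(\log4)/\kappa$. Implicit constants in this section depend only on $\rho$. For large $N$, set
\[
 \ell=\log N,\qquad L=\ell^{10},\qquad\delta=\ell^{-4},\qquad\eta=\ell^{-2},\qquad m=\lfloor\log_r(N^2/L^3)\rfloor .
\]
Define $r_\tv$ by $r_\tv^m=(e^{2\eta}-1)N/L^2$. Then $m=O(\ell)$ and $1\le r_\tv\le r$.

A \emph{gate} consists of the following $2m+3$ generations. Weights that are not mentioned equal $1$, and children have the type of their parent unless stated otherwise.
\begin{itemize}
\item[(G1)] One generation in which a child of $\ta$ gets type $\ts$ with probability $\nu/N$.
\item[(G2)] $m$ generations in which $\ts$ has weight $r$.
\item[(G3)] One generation in which a child of $\ta$ gets type $\tv$ with probability $L^2/N$.
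\item[(G4)] $m$ generations in which $\ts$ has weight $1/r$ and $\tv$ has weight $r_\tv$.
\item[(G5)] One generation in which $\tb$ has weight $e^\eta$, and all children of $\ts$ and $\tv$ get type $\ta$.
\end{itemize}
In each generation the ratio of any two weights is at most $\rho$. After multiplication by a constant, the weights lie in $[1,\rho]$.

A \emph{cycle} is a gate followed by $\lceil N/\ell^8\rceil$ generations without selection or mutation. The \emph{$N$th epoch} begins with a founding generation, in which each child gets type $\ta$ or $\tb$ with probability $1/2$, whatever the type of its parent. It continues with $\lfloor N/\ell^{63}\rfloor$ cycles.

Our model runs through the $N$th epochs for all large $N$ in increasing order, and $t_N$ is the end of the $N$th epoch. From now on we consider the system with $N$ individuals during the $N$th epoch. Earlier epochs have no influence on the types in its founding generation.

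\subsection{The effect of one gate}

\begin{lemma}[Slow growth is rare]\label{L:GW}
Let $Z$ be a Galton--Watson process with Poisson$(r)$ offspring, where $Z_0$ is Poisson with mean $\nu p$ and $p\le1$. Then $\PP[0<Z_j<L]\le4\nu L^2r^{-j}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $F(u)=e^{-r(1-u)}$, and let $F_j$ be its $j$th iterate. The inequality $z\le2\sinh(z/2)$ with $z=r(1-u)$ gives
\[
 F'(u)\le\frac{(1-F(u))^2}{r(1-u)^2},\qquad0\le u<1 .
\]
By the chain rule, $F_j'(u)\le r^{-j}(1-u)^{-2}$. Differentiating $\E[u^{Z_j}]=e^{-\nu p(1-F_j(u))}$, we get $\E[Z_ju^{Z_j-1}]\le\nu r^{-j}(1-u)^{-2}$. Now take $u=1-1/L$ and use $u^L\ge1/4$.
\end{proof}

We write $\#\ta$ for the number of individuals of type $\ta$, and similarly for the other types.

\begin{lemma}[Feedback]\label{L:gate}
Start a gate with types $\ta$ and $\tb$ only. Let $p=\#\ta/N$, and suppose that $y=\log(\#\ta/\#\tb)$ satisfies $|y|\le1$. Put $\xi=1$ if $\ts$ is absent after {\rm(G2)}, and $\xi=-1$ otherwise. Then, uniformly in $p$,
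\[
 \PP[\xi=1]=4^{-p}+o(1).
\]
Except on an event of probability $O(\ell^{61}/N)$, the value of $\log(\#\ta/\#\tb)$ after the gate is $y+\eta\xi+O(\ell^{-3})$.
\end{lemma}

\begin{proof}
Call a generation \emph{regular} if the count of each type differs from its conditional mean $x$ by at most $\delta\max(x,L)$. The counts are conditionally binomial and $\delta^2L=\ell^2$. By Chernoff's bound, all generations of the gate are regular, except with probability $O(\ell e^{-\ell^2/3})$. Let $\mathcal B$ be the event that $\xi=-1$ and some $\tv$ is born in (G3).

\smallskip\noindent\emph{Regular generations outside $\mathcal B$.}
Here $\ts$ and $\tv$ are never present together. Put $J=\#\ts/(\#\ta+\#\tb)$. As long as the conditional means of $\#\ta$ and $\#\tb$ are at least $L$, the following statements hold in (G1)--(G4).
\begin{itemize}
\item Each generation multiplies $\#\ta/\#\tb$ by $1+O(\delta)$.
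\item If the conditional mean of $\#\ts$ is less than $L$, as it is in (G1), the new value of $J$ is at most $3L/N$. Otherwise $J$ is multiplied by the weight of $\ts$ and by $1+O(\delta)$. Since $m\delta=o(1)$, we have $J\le4Lr^m/N\le4N/L^2$ throughout, and $J=O(L/N)$ after (G4).
\item If $\xi=1$, then $\#\tv/\#\ta=(1+O(\delta))L^2/N$ after (G3). Each generation of (G4) multiplies this ratio by $r_\tv(1+O(\delta))$, and the conditional mean of $\#\tv$ stays above $L$. After (G4) the ratio is $(e^{2\eta}-1)(1+O(m\delta))$.
\end{itemize}
These bounds give $\#\ta+\#\tb\ge L^2/5$, and so each of $\#\ta,\#\tb$ is at least $L^2/25$. Their conditional means in the next generation are then at least $L^2/(50\rho)\ge L$. By induction over the generations, the three statements hold throughout.

In (G5), the ratio $\#\ta/\#\tb$ is multiplied by $e^{2\eta}e^{-\eta}$ if $\xi=1$ and by $e^{-\eta}$ if $\xi=-1$, up to a factor $1+O(m\delta)$. Since $m\delta=O(\ell^{-3})$, the asserted formula follows. The estimates up to the end of (G2) used only the regularity of those generations.

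\smallskip\noindent\emph{The probability of $\mathcal B$.}
Let $S_0$ be the number of $\ts$ after (G1), and $S_j$ the number after $j$ generations of (G2). Then $S_0$ is Binomial$(N,\nu p/N)$. Given $S_j=z$, the variable $S_{j+1}$ is binomial with parameters $N$ and $rz/(N+(r-1)z)$. For $z<L$, this law is within total variation distance $O(L^2/N)$ of Poisson$(rz)$.

Let $Z$ be as in Lemma~\ref{L:GW}, and let $\tau$ be the first $j$ with $Z_j=0$ or $Z_j\ge L$. We can couple $S$ and $Z$ so that they agree up to time $\tau\wedge m$, except with probability $O(mL^2/N)$. By Lemma~\ref{L:GW},
\[
 \PP[\tau=j]=O(L^2r^{-j}),\qquad\PP[\tau>m]=O(L^5/N^2).
\]
Suppose that the coupling succeeds, that (G1) and (G2) are regular, and that $\tau=j\le m$. If $Z_\tau=0$, then $\xi=1$. If $Z_\tau\ge L$, then $J$ grows by a factor $r(1+O(\delta))>1$ in each remaining generation of (G2), and $S$ stays at least $L$. In that case $\xi=-1$, and after (G2),
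\[
 J\ge\frac{Lr^{m-j}}{2N}\ge\frac{Nr^{-j}}{2rL^2}.
\]
The conditional probability that a $\tv$ is born in (G3) is then at most $L^2/(1+J)=O(L^4r^j/N)$. Summing over $j\le m$ and adding the exceptional probabilities, we obtain
\[
 \PP[\mathcal B]=O(mL^6/N)=O(\ell^{61}/N).
\]

\smallskip\noindent\emph{The law of $\xi$.}
The preceding paragraph also shows that $\PP[\xi=1]=\PP[Z_\tau=0]+o(1)$. The process $Z$ dies out with probability $e^{-\nu p\kappa}=4^{-p}$. It dies out after reaching $L$ with probability at most $(1-\kappa)^L=o(1)$. Hence $\PP[\xi=1]=4^{-p}+o(1)$.
\end{proof}

\subsection{Both families survive the epoch}

Let $y_i$ be the value of $\log(\#\ta/\#\tb)$ after $i$ cycles. At these times only $\ta$ and $\tb$ can be present. With probability $1-o(1)$ we have $|y_0|\le1/4$.

In the neutral part of a cycle, the frequency of $\ta$ is a martingale. Each of its increments is conditionally an average of $N$ independent centred Bernoulli variables. By the Azuma--Hoeffding inequality, it changes by more than $\ell^{-3}$ during this part with probability at most $2e^{-\ell^2}$.

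Together with Lemma~\ref{L:gate}, this shows that whenever $|y_i|\le1$,
\begin{equation}\label{eq:cycle}
 y_{i+1}=y_i+\eta\xi_i+O(\ell^{-3}),
\end{equation}
except with conditional probability $O(\ell^{61}/N)$. Here $\xi_i\in\{-1,1\}$ is the outcome of the gate. There are at most $N/\ell^{63}$ cycles, so the probability of any such exception is $o(1)$.

Given the past, $\xi_i$ has mean $2\cdot4^{-p_i}-1+o(1)$, where $p_i=1/(1+e^{-y_i})$. For large $N$, this mean is at most $-1/7$ if $y_i\in[1/2,1]$, and at least $1/7$ if $y_i\in[-1,-1/2]$. Let $\Delta_i$ be $\xi_i$ minus its conditional mean if $|y_i|\le1$, and $\Delta_i=0$ otherwise. These are martingale differences, each confined to a predictable interval of length $2$.

Suppose that $|y_0|\le1/4$, that there is no exception to \eqref{eq:cycle}, and that $(y_i)$ first leaves $[-1,1]$ upwards. Then there are $i_0$ and $n\ge1$ such that $y_{i_0}\le1/2+2\eta$, the values $y_{i_0},\dots,y_{i_0+n-1}$ lie in $(1/2,1]$, and $y_{i_0+n}>1$. Since $\ell^{-3}=o(\eta)$, it follows from \eqref{eq:cycle} that
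\[
 \sum_{i=i_0}^{i_0+n-1}\Delta_i\ge\frac1{3\eta}+\frac n8 .
\]
For fixed $i_0$ and $n$, the Azuma--Hoeffding inequality bounds the probability of this event by
\[
 \exp\Big(-\frac1{2n}\Big(\frac1{3\eta}+\frac n8\Big)^2\Big)\le e^{-1/(12\eta)}=e^{-\ell^2/12}.
\]
There are at most $N^2$ pairs $(i_0,n)$, and a downward exit is treated in the same way. Hence, with probability $1-o(1)$, all $y_i$ lie in $[-1,1]$. In particular, both $\ta$ and $\tb$ are present in generation $t_N$.

After the founding generation there is no mutation to or from $\tb$. Individuals of types $\ta$ and $\tb$ in generation $t_N$ therefore have different ancestors in the founding generation. Thus, with probability $1-o(1)$,
\[
 d_{t_N}\ge\lfloor N/\ell^{63}\rfloor\,\frac N{\ell^8}\ge\frac{N^2}{\ell^{72}},
\]
which proves Theorem~\ref{T2}.\qed

\end{document}
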